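\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of Claim]}{\end{proof}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\mlg}{\mathcal{G}}
\newcommand{\mcop}[1]{\mathsf{mc}(#1)}
\newcommand{\maxcop}[2]{\mathsf{emc}_{#1}(#2)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tail}{\mathsf{t}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\title{\textbf{The Worst Case for Cops and Robbers on Multi-Layer Graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
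\maketitle

\begin{abstract}
In multi-layer cops and robbers the edges of a graph are covered by $\tau$ connected spanning layers. Each cop is confined to one layer, while the robber may use them all. Enright, Meeks, Pettersson and Sylvester showed that $\Omega(n/\log n)$ cops can be necessary on $n$ vertices when $\tau=2$, and conjectured that $o(n)$ cops suffice whenever $\tau$ is fixed. We prove this conjecture and determine the worst case up to a constant factor: for every fixed $\tau\geq2$ it is $\Theta(n/\sqrt{\log^*n})$, where $\log^*$ is the iterated logarithm. The lower bound is attained by two spanning trees. The upper bound is $O(n\sqrt{\tau/\log^*n})$ for all $\tau$, so it remains sublinear for up to $o(\log^*n)$ layers.
\end{abstract}

\noindent\textbf{\textit{AMS MSC 2010---}} 05C57, 05C48, 05D40

\section{Introduction}

In the game of cops and robbers, due to Nowakowski and Winkler~\cite{NW} and Quilliot~\cite{Qui}, a team of cops pursues a robber along the edges of a graph. The least size of a team that can force a capture is the \emph{cop number}, first studied by Aigner and Fromme~\cite{AF}. Meyniel's conjecture (see~\cite{Fra}) asserts that connected $n$-vertex graphs have cop number $O(\sqrt n)$.

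Enright, Meeks, Pettersson and Sylvester~\cite{EMPS} introduced a version of the game in which the edges come in several \emph{layers} and no cop may change layer. For a connected graph $G$, they defined $\maxcop{\tau}{G}$ to be the largest number of cops that can be needed when $G$ is covered by $\tau$ connected spanning layers and the robber may use all of $G$. They showed that the direct analogue of Meyniel's conjecture fails, as there are $n$-vertex graphs with $\maxcop{2}{G}=\Omega(n/\log n)$ \cite[Theorem 6.2]{EMPS}. In its place they conjectured that $\maxcop{\tau}{G}=o(n)$ for each fixed $\tau$ \cite[Conjecture 6.1]{EMPS}, and verified this for graphs whose minimum degree tends to infinity. To our knowledge, the worst case was until now only known to lie between $\Omega(n/\log n)$ and $O(n)$. We find its order of magnitude.

\begin{theorem}\label{thm:main}
For every fixed $\tau\geq2$, the maximum of $\maxcop{\tau}{G}$ over all connected $n$-vertex graphs $G$ is
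\[\Theta\!\left(\frac{n}{\sqrt{\log^*n}}\right).\]
\end{theorem}

\subsection{Further Related Work}

For a single layer, the bound $n2^{-(1-o(1))\sqrt{\log n}}$ was obtained by Lu and Peng~\cite{LP}, Scott and Sudakov~\cite{SS}, and Frieze, Krivelevich and Loh~\cite{FKL}. Erde~\cite{Erde} recently improved it to $O(n^{3/4}\log n)$, and reports that Geneson independently proved essentially the same bound. These arguments rely on a cop being able to use the same edges as the robber.

We borrow several ideas. Our first step, Lemma~\ref{lem:confine}, adapts the treatment of digraphs in~\cite{FKL}, which deletes large neighbourhoods and non-expanding sets and then applies Hall's theorem. Our lower bound builds on the construction of~\cite{EMPS}, where long paths slow the cops down while the robber moves between large safe parts of an expander. We use that device on about $\log^*n$ scales at once.

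The square root in Theorem~\ref{thm:main} has the same source as the one in Raz's counterexample to strong parallel repetition~\cite{Raz}, and in the related foams of Kindler, O'Donnell, Rao and Wigderson~\cite{KORW} and Alon and Klartag~\cite{AK}. The random partition in our upper bound is a form of correlated sampling~\cite{KT,Hol}. Controlling such a partition by geometric means is in the spirit of Barak et al.~\cite{BHHRRS}, and obtaining it by duality from small non-expanding sets is analogous to an argument of Elek~\cite{Elek}.

\subsection{Outline and Contributions}

In Section~\ref{sec:defs} we describe the game and collect standard tools.

In Section~\ref{sec:upper} we show that $9n\sqrt{\tau/\log^*n}$ cops always suffice when $n$ is large (Theorem~\ref{thm:upper}). This proves the conjecture of~\cite{EMPS}, and extends it to $\tau=o(\log^*n)$.

In Section~\ref{sec:lower} we construct, for every large $n$, two spanning trees against which $\Omega(n/\sqrt{\log^*n})$ cops are needed (Theorem~\ref{thm:lower}). Each of these layers has cop number one on its own. Repeating a layer does not help the cops, so the two results together give Theorem~\ref{thm:main}.

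In Section~\ref{sec:conclusion} we discuss what remains open.

\section{Definitions and Notation}\label{sec:defs}

Logarithms are to base two, and $\log^*n$ is the number of times $\log$ must be applied to $n$ to reach a value at most $1$. For real functions on a finite set we put $\ip{f}{g}=\sum_xf(x)g(x)$.

\paragraph{Graphs.} For a vertex set $S$, the set $N(S)$ consists of the vertices outside $S$ that have a neighbour in $S$. The closed neighbourhood of a vertex $y$ is $N[y]$, and $y\sim z$ denotes adjacency. A graph is an \emph{$h$-vertex-expander} if $|N(S)|\geq h|S|$ for every set $S$ of at most half of its vertices.

\paragraph{Cops and Robbers on Multi-Layer Graphs.} Following~\cite{EMPS}, we write $\mlg=(V,\{C_1,\dots,C_\tau\},*)$ for the multi-layer graph with cop layers $C_i\subseteq\binom V2$, not necessarily distinct, in which the robber moves on $G=(V,C_1\cup\dots\cup C_\tau)$. The cop player gives each cop a layer and a starting vertex, and then the robber chooses his own starting vertex. In each round every cop may move along one edge of its layer, after which the robber may move along one edge of $G$. He is caught if he ever shares a vertex with a cop. The least number of cops that can force this is $\mcop{\mlg}$. Finally, $\maxcop{\tau}{G}$ is the maximum of $\mcop{\mlg}$ over all choices of $\tau$ layers with union $E(G)$ for which every $(V,C_i)$ is connected.

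\paragraph{Standard Tools.} Besides Hall's theorem we use the following results.

\begin{lemma}[Minimax theorem~\cite{Sion}]\label{lem:minimax}
Let $Y$ and $K$ be non-empty convex subsets of Euclidean spaces, with $K$ compact, and let $F:Y\times K\to\mathbb R$ be affine in each argument. Then $\sup_Y\min_KF=\inf_K\sup_YF$.
\end{lemma}

\begin{lemma}[Hoeffding's inequality~\cite{Hoe}]\label{lem:hoeffding}
A sum of at most $M$ independent random variables with values in $[0,b]$ exceeds its mean by more than $t>0$ with probability at most $\exp(-2t^2/(Mb^2))$.
\end{lemma}

\begin{lemma}[Local lemma, see~\cite{AS}]\label{lem:lll}
Suppose that each of finitely many events has probability at most $p$ and is mutually independent of all but at most $d$ of the others. If $\mathrm{e}p(d+1)\leq1$, then with positive probability none of them occurs.
\end{lemma}

\begin{lemma}[See~\cite{Bol}]\label{lem:expanders}
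There is $h\in(0,1]$ such that, for every $N\geq5$, some $4$-regular graph on $N$ vertices is an $h$-vertex-expander.
\end{lemma}

We also need a routine maximal inequality.

\begin{lemma}\label{lem:maximal}
Let $Y_1,\dots,Y_J$ be independent random real sequences of a common finite length, each satisfying $|Y_j(0)|+\sum_{t\geq1}|Y_j(t)-Y_j(t-1)|\leq b$. Then $\E\max_t\big|\sum_j(Y_j(t)-\E Y_j(t))\big|\leq4b\sqrt J$.
\end{lemma}
\begin{proof}
By symmetrisation the expectation is at most $2\,\E\max_t|\sum_j\epsilon_jY_j(t)|$, where the $\epsilon_j$ are independent uniform signs. Condition on the $Y_j$. Each lies in the convex hull of the sequences $\pm b\mathbf 1[t\geq t_0]$, so by convexity we may assume that each is such a sequence. The maximum is then at most $b$ times the largest absolute value of a $J$-step simple random walk. By Doob's $L^2$ inequality, this largest value has mean at most $2\sqrt J$.
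\end{proof}

\section{A Sublinear Upper Bound}\label{sec:upper}

This section is devoted to the following result.

\begin{theorem}\label{thm:upper}
Let $n$ be sufficiently large. For every $\tau\geq1$ and every connected $n$-vertex graph $G$,
\[\maxcop{\tau}{G}\leq9n\sqrt{\frac{\tau}{\log^*n}}.\]
\end{theorem}

The cops act in stages, on ever smaller scales. In each stage they either fence the robber into a tiny set, or become slightly more plentiful around him. We measure their supply by a number $\beta$, and each stage lowers $\beta^{-2}$ by $1/(25\tau)$. When $\beta$ reaches $1$, there is a cop for every vertex near the robber.

Fix connected layers $C_1,\dots,C_\tau$ covering $G$. We may assume that $\tau\leq\log^*n$, as otherwise the bound exceeds $n$. Put
\[L=(\log^*n)^3,\qquad s=L\,2^{L^3}.\]
Traversing a spanning tree of $C_i$ gives a walk with $2n-1$ terms that visits every vertex. Cut this walk into \emph{stretches} of $L$ consecutive terms, the last possibly shorter, and call the first vertex of a stretch its \emph{post}. Each layer has between $n/L$ and $3n/L$ stretches. Let $X$ be the set of stretches of all layers. A cop placed on the post of a stretch always belongs to the layer of that stretch.

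\subsection{Confining the Robber}

\begin{lemma}\label{lem:confine}
There is a set $W\subseteq V$ with the following properties. For each $i$, every component of the subgraph of $(V,C_i)$ induced by $W$ has at most $2^{L^3}$ vertices. Moreover, $11\tau n/L$ cops can ensure that, from some round on, the robber is caught unless he stays in $W$.
\end{lemma}
\begin{proof}
Start with $W_0=V$. While some vertex has at least $L$ neighbours in $W_0$ in one layer, station a cop of that layer on it and delete those neighbours from $W_0$. This uses at most $n/L$ cops. The robber must stay in $W_0$, and $G[W_0]$ has maximum degree less than $\tau L\leq L^2$.

Now treat each layer $i$ separately, taking neighbourhoods and distances in $C_i$. Start with $Y_i=W_0$. While there is a non-empty $A\subseteq Y_i$ with $|A|\leq2^{L^3}$ and $|N(A)\cap Y_i|\leq|A|/L$, station cops on $N(A)\cap Y_i$ and delete $A\cup N(A)$ from $Y_i$. This uses at most $n/L$ cops, and no edge of $C_i$ joins two of the chosen sets $A$. Let $W$ consist of the vertices that lie in a chosen set for every $i$. The first property holds, and it remains to keep the robber out of the final sets $Y_i$.

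Put $p=L^2+L$. Let $A\subseteq Y_i$ with $L|A|\leq2^{L^3}$. Since $(1+1/L)^{L^2}\geq L$, at least $L|A|$ vertices lie within distance $L^2$ of $A$. They meet at least $|A|$ stretches of layer $i$, whose posts are within distance $p$ of $A$. A ball of radius $2p$ in $G[W_0]$ has at most $L^{4p+2}\leq2^{L^3}/L$ vertices. So, by Hall's theorem, a team with one cop on each post of layer $i$ can occupy all vertices of $Y_i$ in such a ball within $p$ moves.

Use three such teams in rotation, and divide time into periods of $p$ rounds. At the start of a period, one team sets out to occupy the part of $Y_i$ in the ball of radius $2p$ around the robber. It stays there during the next period, in which the robber is still inside that ball, and returns to its posts in the period after. Hence the robber cannot be in $Y_i$ after the first period. In total we have used at most $(1+\tau+9\tau)n/L$ cops.
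\end{proof}

\subsection{Rich Distributions of Cops}

For each component of $C_i$ on $W$, choose a stretch of layer $i$ that meets it, and denote this stretch by $x_i(v)$ for every vertex $v$ of the component. Put $X(v)=\{x_1(v),\dots,x_\tau(v)\}$. By Lemma~\ref{lem:confine} we have the following.
\begin{enumerate}[label=(P\arabic*)]
\item\label{p:size} Each stretch lies in $X(v)$ for at most $s$ vertices $v$, and a cop on its post can reach any of them in $s$ moves.
\item\label{p:adj} If $vv'$ is an edge of $G[W]$, then $X(v)\cap X(v')\neq\emptyset$.
\end{enumerate}
Make $X$ into a graph by joining two stretches whenever they lie in a common $X(v)$, and let $B(x,r)$ be the ball of radius $r$ around $x$ in this graph. Degrees are at most $\tau s\leq s^2$, so $|B(x,r)|\leq s^{2r+1}$.

For $U\subseteq W$ and $w:X\to[0,\infty)$, define
\[\Phi_U(w)=\sum_{v\in U}\prod_{i=1}^\tau w(x_i(v))^{1/\tau}.\]
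A function $\rho:X\to\mathbb R$ is \emph{$\beta$-rich for $U$ on $S\subseteq X$} if $\ip{\rho}{w}\geq\beta\,\Phi_U(w)$ for every $w\geq0$ supported in $S$. This forces $\rho\geq0$ on $S$. We think of $\rho(x)$ as the number of cops on the post of $x$.

For the rest of this subsection fix $U\subseteq W$, a non-empty $S\subseteq X$, an integer $r\geq s$ and $\beta\in(0,1]$. Define $\beta'>0$ by
\[\frac1{\beta'^2}=\frac1{\beta^2}-\frac1{25\tau},\qquad\text{so that}\qquad\beta'\Big(1-\frac{\beta^2}{25\tau}\Big)\leq\beta.\]
Let $U_S=\{v\in U:X(v)\subseteq S\}$. Call $A\subseteq S$ \emph{local} if it lies in a ball of radius $r$, and let $\partial A$ be the set of $v\in U_S$ such that $X(v)$ meets both $A$ and $S\setminus A$. A \emph{piece} is a local set $A$ together with a choice of $\pi_A(v)\in X(v)$ for every $v\in\partial A$. The stretch $\pi_A(v)$ will supply the cop that blocks $v$. Given a rate $y_A\geq0$ for each piece, put
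\[y(x)=\sum_{A\ni x}y_A,\qquad c(x)=\sum_Ay_A\,|\pi_A^{-1}(x)|,\qquad\sigma(x)=(1+y(x))\rho(x)-2c(x)+1.\]

\begin{lemma}\label{lem:rates}
If $\rho$ is $\beta$-rich for $U$ on $S$, then the rates can be chosen so that $\sigma$ is $\beta'$-rich for $U$ on every local set.
\end{lemma}
\begin{proof}
Let $K$ be the convex hull of the points $(u,\Phi_U(u))$, where $u\geq0$ has local support and $\sum_xu(x)=1$. This set is compact. For $(w,t)\in K$ let
\[F(y;w,t)=\ip{(1+y)\rho-2c}{w}-\beta't.\]
We show that $\sup_yF(y;w,t)\geq0$ for each $(w,t)\in K$. Lemma~\ref{lem:minimax} then gives rates with $F\geq-1$ on all of $K$, which is the assertion, as $\Phi_U$ is homogeneous.

Write $w=\sum_ku_k$ and $t=\sum_k\Phi_U(u_k)$, where each $u_k\geq0$ has local support. Let $g_v=\prod_iw(x_i(v))^{1/\tau}$. We may assume that $\Phi_U(w)>0$, since otherwise $t=0$ and $F(0;w,t)\geq0$. Given a local set $A$, make it a piece by letting $\pi_A(v)$ minimise $w$ on $X(v)$, so that $w(\pi_A(v))\leq g_v$. Letting $y_A\to\infty$ shows that $\sup_yF=\infty$ unless
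\begin{equation}\label{eq:nocheap}
\sum_{x\in A}\rho(x)w(x)\leq2\sum_{v\in\partial A}g_v.
\end{equation}
So assume \eqref{eq:nocheap} for all local $A$.

On the support of $w$, let $\phi_k=u_k/w$, so that $\sum_k\phi_k=1$. In the rest of the proof $v$ ranges over the vertices of $U$ with $g_v>0$. Let $M_{kv}$ and $m_{kv}$ be the maximum and minimum of $\phi_k$ on $X(v)$. Apply \eqref{eq:nocheap} to $A=\{x:\phi_k(x)>\theta\}$, integrate over $\theta\in[0,1]$ and sum over $k$. This gives
\begin{equation}\label{eq:coarea}
\beta\sum_vg_v\leq\ip{\rho}{w}\leq2\sum_vg_v\sum_k(M_{kv}-m_{kv}).
\end{equation}

The arithmetic mean of $\tau$ non-negative numbers with maximum $M$ and minimum $m$ exceeds their geometric mean by at least $(\sqrt M-\sqrt m)^2/\tau$. To see this, replace both $M$ and $m$ by $\sqrt{Mm}$ and apply the AM--GM inequality. Therefore
\[d_v:=1-\sum_k\prod_i\phi_k(x_i(v))^{1/\tau}\geq\frac1\tau\sum_k\big(\sqrt{M_{kv}}-\sqrt{m_{kv}}\big)^2.\]
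We have $M-m=(\sqrt M-\sqrt m)^2+2\sqrt m(\sqrt M-\sqrt m)$ and $\sum_km_{kv}\leq1$. So the Cauchy--Schwarz inequality gives $\sum_k(M_{kv}-m_{kv})\leq\tau d_v+2\sqrt{\tau d_v}$.

Let $d$ be the average of the $d_v$ with weights $g_v$. By \eqref{eq:coarea} and Jensen's inequality, $\beta\leq2\tau d+4\sqrt{\tau d}$. As $\beta\leq1$, this forces $d\geq\beta^2/(25\tau)$. Finally $t=(1-d)\Phi_U(w)$, so $\beta't\leq\beta\,\Phi_U(w)\leq\ip{\rho}{w}$, that is, $F(0;w,t)\geq0$.
\end{proof}

We now turn the rates into a rearrangement in which no cop has to travel far.

\begin{lemma}\label{lem:rearrange}
Let $\rho:X\to\mathbb Z_{\geq0}$ be $\beta$-rich for $U$ on $S$. Let $m=s^{30r}$, and let $X$ be partitioned into blocks, each of between $m$ and $2m$ stretches. Then there are a set $Z\subseteq U$, a choice of $\pi(v)\in X(v)$ for each $v\in Z$, and a function $\rho':X\to\mathbb Z_{\geq0}$ such that the following hold.
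\begin{enumerate}[label=(\roman*)]
\item Every block $P$ satisfies $\sum_{x\in P}\big(\rho'(x)+|\pi^{-1}(x)|\big)\leq\sum_{x\in P}(\rho(x)+3)$.
\item If $U'$ is the vertex set of a component of $G[U\setminus Z]$ and $B(x,3r+1)\subseteq S$, then either $|U'|\leq m$ or $\rho'$ is $\beta'$-rich for $U'$ on $B(x,r)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take the rates from Lemma~\ref{lem:rates}. Give each piece $A$ an independent exponential clock of rate $y_A$, and ignore clocks that ring after time $1$. \emph{Label} each $x\in S$ with the first piece containing it to ring, if there is one. We \emph{charge} a vertex $v\in U_S$ to a stretch in two situations.
\begin{enumerate}[label=(\alph*)]
\item If the first piece $A$ meeting $X(v)$ to ring has $v\in\partial A$, then charge $v$ to $\pi_A(v)$.
\item If $x\in X(v)$ is unlabelled and $\sigma(x)\geq s$, then charge $v$ to $x$.
\end{enumerate}
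Let $Z$ be the set of charged vertices, and let $\pi(v)$ be any stretch to which $v$ is charged. Put $\rho'(x)=\lceil\sigma(x)\rceil$ if $x\in S$ is unlabelled and $\sigma(x)<s$, and $\rho'(x)=0$ otherwise.

\begin{claim}
Property (ii) always holds.
\end{claim}
\begin{poc}
Suppose first that, for some $v\in U'$, a stretch of $X(v)\cap B(x,r)$ has a label $A$. Then $A\subseteq B(x,3r)$. Any $v'\in U\setminus Z$ with a stretch labelled $A$ therefore lies in $U_S$. Since (a) did not apply to $v'$, all its stretches are labelled $A$. By \ref{p:adj} this propagates through $U'$, so $|U'|\leq s|A|\leq m$.

Otherwise, let $w\geq0$ be supported in $B(x,r)$. A vertex $v\in U'$ contributes to $\Phi_{U'}(w)$ only if $X(v)\subseteq B(x,r)$. Its stretches are then unlabelled, and satisfy $\sigma<s$ because (b) did not apply. Let $w'$ be the restriction of $w$ to the unlabelled stretches with $\sigma<s$. Then $\beta'\Phi_{U'}(w)\leq\beta'\Phi_U(w')\leq\ip{\sigma}{w'}\leq\ip{\rho'}{w}$.
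\end{poc}

\begin{claim}
Property (i) holds with positive probability.
\end{claim}
\begin{poc}
Let $\xi(x)$ be $\rho'(x)$ plus the number of vertices charged to $x$. Then $0\leq\xi(x)\leq2s$, and $\xi=0$ outside $S$. Let $x\in S$, and let $v\in U_S$ with $x\in X(v)$. The total rate $Y$ of the pieces meeting $X(v)$ is at least $y(x)$. A given such piece $A$ is the first to ring with probability $y_A(1-\mathrm e^{-Y})/Y\leq2y_A/(1+y(x))$. Also, $x$ is unlabelled with probability $\mathrm e^{-y(x)}\leq1/(1+y(x))$. Since $\sigma(x)\geq0$,
\[\E\,\xi(x)\leq\frac{\sigma(x)+1+2c(x)}{1+y(x)}\leq\rho(x)+2.\]

The variable $\xi(x)$ depends only on the clocks of pieces that meet $B(x,1)$. So stretches at distance more than $2r+2$ have no clock in common. Put $D=s^{5r}$, which bounds the size of a ball of radius $2r+2$. A block $P$ can be split into $D$ classes, within each of which the $\xi(x)$ are independent. If (i) fails for $P$, then the sum of $\xi$ over some class exceeds its mean by more than $m/D$. By Lemma~\ref{lem:hoeffding}, the probability that this happens for some class is at most
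\[D\exp\big(-m/(4s^2D^2)\big)\leq D\mathrm e^{-\sqrt m}.\]
This event is mutually independent of the corresponding events for all but $2mD$ blocks. Since $D\leq m$ and $m$ is large, Lemma~\ref{lem:lll} applies.
\end{poc}
The two claims together prove the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

\begin{proof}
Let $J=\lfloor\frac13\log^*n\rfloor$, and define
\[\beta_j=\Big(1+\frac j{25\tau}\Big)^{-1/2},\qquad r_0=2s,\qquad m_j=s^{30r_{j-1}},\qquad r_j=m_j^2.\]
We have $r_j\leq2^{2^{r_{j-1}}}$ and $\log^*r_0=o(\log^*n)$, so $r_J\leq\log n$.

Besides the cops of Lemma~\ref{lem:confine}, we use three groups.
\begin{itemize}
\item On the post of each stretch $x$ we put $\rho(x)=\lceil\frac{\beta_J}\tau|\{v\in W:x\in X(v)\}|\rceil$ \emph{active} cops. By the AM--GM inequality, $\rho$ is $\beta_J$-rich for $W$ on $X$.
\item On each post we put $3J$ \emph{spare} cops.
\item We keep $\lceil\log n\rceil$ \emph{reserve} cops in any layer.
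\end{itemize}
The total is at most $\beta_Jn+O(J\tau n/L)+\lceil\log n\rceil\leq(5\sqrt3+o(1))\,n\sqrt{\tau/\log^*n}$, which is within the stated bound.

Wait until the robber is confined to $W$. For $j=J,J-1,\dots,0$ we maintain the following situation, starting with $U=W$.
\begin{quote}
The robber is on a vertex $v$ of a set $U\subseteq W$ that he cannot leave. The numbers $\rho$ of active cops on the posts are $\beta_j$-rich for $U$ on $B(x,r_j)$, for some $x\in X(v)$.
\end{quote}

Let $j\geq1$. Split the stretches of each layer into blocks of between $m_j$ and $2m_j$ consecutive stretches. Apply Lemma~\ref{lem:rearrange} with $S=B(x,r_j)$, $r=r_{j-1}$ and $\beta=\beta_j$, noting that $\beta'=\beta_{j-1}$. Activate three spare cops on each post. By (i), the cops can be moved within their blocks so that each stretch $x'$ has $\rho'(x')$ active cops, and each vertex of $Z$ has a further cop who stays there for good. This takes at most $T=2m_jL+s$ rounds.

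The robber is now on some vertex $v'$ of a component $U'$ of $G[U\setminus Z]$, which he cannot leave. By \ref{p:adj}, $X(v')\subseteq B(x,T+1)$. Since $T+3r_{j-1}+2\leq r_j$, property (ii) applies to any $x'\in X(v')$. If $|U'|\leq m_j$, then the reserve cops occupy all of $U'$ and win. Otherwise we have the required situation for $j-1$.

Finally let $j=0$, so that $\beta_0=1$. Let $U_0=\{v'\in U:X(v')\subseteq B(x,r_0)\}$. Given $A\subseteq U_0$, apply richness to the indicator function of $\bigcup_{v'\in A}X(v')$. This shows that these stretches hold at least $|A|$ active cops. By Hall's theorem and \ref{p:size}, the cops can occupy all of $U_0$ within $s$ rounds. The robber cannot leave $U_0$ in that time, so he is caught.
\end{proof}

\section{A Matching Lower Bound}\label{sec:lower}

We now show that Theorem~\ref{thm:upper} is tight up to a constant factor, even for two trees.

\begin{theorem}\label{thm:lower}
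There is $c>0$ such that, for every sufficiently large $n$, there is an $n$-vertex multi-layer graph $\mlg=(V,\{C_1,C_2\},*)$ in which both layers are spanning trees and
\[\mcop{\mlg}\geq\frac{cn}{\sqrt{\log^*n}}.\]
\end{theorem}

The cops will essentially be confined to a tree with about $\log^*n$ levels, and the robber will move on a sparse graph on its leaves. A leaf has one coordinate for each level, built from an expander, and the expanders grow exponentially from one level to the next. Working from the top level down, the robber steers each coordinate towards places with few cops.

There are two difficulties. First, the density of cops around him must not grow by a constant factor at every level. This is dealt with in Section~\ref{sec:rooms}. Second, all the levels must share a bounded number of edges per vertex. To achieve this, we subdivide most of the expanders about $\sqrt{\log^*n}$ times and let a single edge advance all of them at once. Section~\ref{sec:high} shows that the robber can still use such edges.

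Throughout this section, an \emph{expander} is a $4$-regular $h$-vertex-expander, with $h$ as in Lemma~\ref{lem:expanders}, and all implied constants are absolute. A sequence $g_0,g_1,\dots$ of non-negative functions is \emph{$\gamma$-slow} if $\mathrm e^{-\gamma}g_t\leq g_{t+1}\leq\mathrm e^\gamma g_t$ for all $t$. Non-negative linear combinations of $\gamma$-slow sequences are $\gamma$-slow, and the parameters add under products.

\subsection{Cores and Rooms in Expanders}\label{sec:rooms}

Let $H$ be an expander on $N$ vertices. For $\delta\leq1/4$, a \emph{$\delta$-core} is a set $K$ of at least $(1-\delta)N$ vertices such that $H[K]$ is an $(h/2)$-vertex-expander. In particular, $H[K]$ is connected and has diameter $O(\log N)$. Put $\alpha=h^2/12$. The next lemma is a standard pruning argument, cf.~\cite{BBCES}.

\begin{lemma}\label{lem:core}
If $\delta\leq1/4$ and $|B|\leq\alpha\delta N$, then some $\delta$-core is disjoint from $B$.
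\end{lemma}
\begin{proof}
Let $S$ be a maximal set disjoint from $B$ with $|S|\leq N/2$ and $|N(S)\setminus B|\leq h|S|/2$. Expansion gives $|S|\leq2|B|/h$, so $|B\cup S|\leq h\delta N/4\leq hN/16$. Let $K$ be the complement of $B\cup S$, and let $S'\subseteq K$ with $0<|S'|\leq N/2$. If $|S'|\leq N/4$, then $|N(S')\cap K|>h|S'|/2$ by the maximality of $S$. Otherwise $|N(S')\cap K|\geq h|S'|-hN/16\geq h|S'|/2$.
\end{proof}

Write $|\nabla f|^2(z)=\sum_{z'\sim z}(f(z)-f(z'))^2$. Let $A$ be a large absolute constant, to be fixed in the next lemma. A \emph{room with root $y$} is a probability measure $\nu$ on $V(H)$ such that
\begin{enumerate}[label=(R\arabic*)]
\item\label{r:smooth} $\nu(z)\leq A\nu(z')$ whenever $z\sim z'$, and
\item\label{r:hardy} $\ip{\nu}{(f-f(y))^2}\leq A\ip{\nu}{|\nabla f|^2}$ for every $f:V(H)\to\mathbb R$.
\end{enumerate}
The rooms with a given root form a convex set. Applying \ref{r:hardy} to the distance from $y$ gives
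\begin{equation}\label{eq:near}
\ip{\nu}{\dist(y,\cdot)^2}\leq4A.
\end{equation}
So a room is concentrated near its root. Nevertheless, most vertices are roots of rooms on which a given function is no larger than its global average.

\begin{lemma}\label{lem:rooms}
If $A$ is large enough, then the following holds. For every $g:V(H)\to\mathbb R$ with average at most $\eps$, there are a $\frac14$-core $K$ and measures $\nu_y$ for $y\in K$ such that $\ip{\nu_y}{g}\leq\eps$, and $\nu_y$ is a room with root $y'$ for every $y'\in N[y]$.
\end{lemma}
\begin{proof}
Subtracting a constant, we may take $\eps=0$. Put $\delta=\alpha/4$, $\kappa=h\delta/20$ and $\theta=1-\kappa$. By the contraction principle there is a function $\psi$ with
\begin{equation}\label{eq:bellman}
\psi(y)=\kappa g(y)+\theta\Big(\frac18\sum_{z\sim y}\psi(z)+\frac12\min_{z\in N[y]}\psi(z)\Big)\qquad\text{for all }y.
\end{equation}
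Consider the Markov chain $(W_r)$ that moves to a uniformly random neighbour with probability $1/2$, and otherwise to a fixed minimiser in \eqref{eq:bellman}. Let $\nu_y(z)=\sum_{r\geq0}\kappa\theta^r\,\mathbb P(W_r=z\mid W_0=y)$. Then $\psi(y)=\ip{\nu_y}{g}$.

We check that $\nu_y$ is a room. If $z\sim z'$, then $\nu_y(z')\geq\theta\nu_y(z)/8$, which gives \ref{r:smooth}. Writing $f_r=f(W_r)$, we have
\[\theta^{r/2}|f_r-f_0|\leq\sum_{q<r}\theta^{(r-q)/2}\cdot\theta^{q/2}|f_{q+1}-f_q|.\]
So Young's convolution inequality gives $\sum_r\theta^r(f_r-f_0)^2\leq(1-\sqrt\theta)^{-2}\sum_r\theta^r|\nabla f|^2(W_r)$. Taking expectations gives \ref{r:hardy} with root $y$. Since $\nu_y(y)\geq\kappa$, each $y'\sim y$ satisfies $(f(y)-f(y'))^2\leq\kappa^{-1}\ip{\nu_y}{|\nabla f|^2}$. Hence \ref{r:hardy} also holds with root $y'$.

By Lemma~\ref{lem:core}, it remains to show that $\psi>0$ on at most $\delta N$ vertices. Suppose not. Let $\Delta(y)=\psi(y)-\min_{N[y]}\psi\geq0$, and let $\Sigma=\sum_y\max\{0,-\psi(y)\}$. Summing \eqref{eq:bellman} over $y$ gives
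\begin{equation}\label{eq:summed}
\kappa\sum_y\psi(y)+\frac\theta2\sum_y\Delta(y)=\kappa\sum_yg(y)\leq0.
\end{equation}
For $t<0$, the set $S_t=\{y:\psi(y)<t\}$ misses at least $\delta N$ vertices. Applying expansion to $S_t$ or to its complement shows that $|N(S_t)|\geq h\delta|S_t|/4$. Thus
\[\sum_y\Delta(y)\geq\int_{-\infty}^0|N(S_t)|\,dt\geq\frac{h\delta}4\Sigma.\]
Now \eqref{eq:summed} gives $\theta h\delta\Sigma/8\leq\kappa\Sigma$, so $\Sigma=0$. Then $\psi\geq0$, and \eqref{eq:summed} forces $\psi=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:track}
Let $0<2\gamma\leq\delta\leq1$, and let $g_0,g_1,\dots$ be a $\gamma$-slow sequence of functions on $V(H)$, each with average at most $\eps$. Then there is an $O(\gamma\delta^{-1}\log^2N)$-slow sequence of rooms $\nu_t$ with $\ip{\nu_t}{g_t}\leq\mathrm e^\delta\eps$, where $\nu_t$ depends only on $g_0,\dots,g_t$.
\end{lemma}
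\begin{proof}
Give rooms the metric $\max_z|\ln\nu(z)-\ln\nu'(z)|$. By \ref{r:smooth}, every value of a room is at least $N^{-O(1)}$. Along a segment $(1-p)\nu+p\nu'$, the derivative of the logarithm of each value is therefore at most $\min\{N^{O(1)},\frac1p+\frac1{1-p}\}$ in absolute value. So the segment has length $O(\log N)$.

Let $P=\lfloor\delta/(2\gamma)\rfloor$. Apply Lemma~\ref{lem:rooms} to $g_{qP}$ to obtain a core $K_q$ and rooms $\nu_{q,y}$, and let index $-1$ be a copy of index $0$. We arrange that the room at time $qP$ is $\nu_{q-1,y}$ for some $y\in K_{q-1}$. Given this, take a shortest path $y=y_0,\dots,y_j$ in $H[K_{q-1}]$ to a vertex of $K_{q-1}\cap K_q$. In the list
\[\nu_{q-1,y_0},\ \dots,\ \nu_{q-1,y_j},\ \nu_{q,y_j}\]
consecutive rooms have a common root. Joining them by segments gives a curve of rooms of length $O(\log^2N)$, which we traverse at constant speed in the next $P$ steps. During these steps $g_t\leq\mathrm e^\delta g_{qP}$ and $g_t\leq\mathrm e^\delta g_{\max\{q-1,0\}P}$. So every room $\nu$ on the curve has $\ip{\nu}{g_t}\leq\mathrm e^\delta\eps$.
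\end{proof}

\subsection{The Construction}

Let $n_0$ be a sufficiently large integer constant, and put $n_{i+1}=2^{n_i}$. Given a large $n$, define $m$ by $n_{m-1}^{100}\leq n<n_m^{100}$. Let $\ell=\lceil\sqrt m\,\rceil$, and let $k$ be least with $n_k\geq2^{m^3}$. Then $m\to\infty$ as $n\to\infty$, while $m\leq\log^*n+1$ and $k=O(\log^*m)$. Levels $1,\dots,k$ are \emph{low}, and levels $k+1,\dots,m$ are \emph{high}. For each level $i$, let $H_i$ be an expander on $N_i$ vertices. Here $N_i=n_i^{20}$ for $i<m$, and $N_m\leq n$ will be chosen below.

\paragraph{Coordinates.} For a low level $i$, let $\Omega_i=V(H_i)$.

For a high level $i$, let $\tilde H_i$ be obtained by replacing each edge of $H_i$ by a path with $3\ell$ edges. An \emph{arc} is an edge of $\tilde H_i$ with a direction. Let $\Omega_i$ be the set of pairs $e$ consisting of an arc and a bit, so that $|\Omega_i|=24\ell N_i$. Let $\tail(e)$ be the tail of the arc of $e$. If the bit of $e$ is $1$, let $\bar e$ be $e$ with its arc reversed. If the bit is $0$, let $\bar e=e$.

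In all cases $\log|\Omega_i|=O(n_{i-1})$. Put $Q_i=\Omega_{i+1}\times\dots\times\Omega_m$, so that $Q_m$ is a single point and $Q_{i-1}=\Omega_i\times Q_i$.

\paragraph{The Robber's Graph.} We make $Q_k,Q_{k-1},\dots,Q_0$ into graphs, each edge being \emph{thick} or \emph{thin}.

Extend $\tail(e)$ and $\bar e$ to $e\in Q_k$ coordinatewise. A \emph{cloud} is the set of all $e\in Q_k$ with a given tail. Put an expander on each cloud, and join $e$ to $\bar e$ whenever these differ. (This is a replacement product, cf.~\cite{RVW}.) All edges of $Q_k$ are thick.

For a low level $i$, fix a set $P_i$ of half of the vertices of $H_i$. The graph $Q_{i-1}$ has the following edges:
\begin{itemize}
\item a thick edge $(z,u)(z,u')$ for each thick edge $uu'$ of $Q_i$ and each $z\in\Omega_i$;
\item a thin edge $(z,u)(z,u')$ for each thin edge $uu'$ of $Q_i$ and each $z\in P_i$;
\item a thin edge $(z,u)(z',u)$ for each edge $zz'$ of $H_i$ and each $u\in Q_i$.
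\end{itemize}
By induction, each $Q_i$ has at most $\frac52|Q_i|$ thick edges and at most $4|Q_i|$ thin edges.

\paragraph{The Layers.} Form a tree $T$ from the disjoint union of the sets $Q_0,\dots,Q_m$ by joining each $(z,u)\in Q_{i-1}$ to $u\in Q_i$ by a new path of length $n_{i-1}^{12}$. Root $T$ at the point of $Q_m$, and let $T_u$ be the subtree below and including $u$.

Both layers contain $T$. For each edge $uu'$ of $Q_0$, add a new vertex $w$, and put $uw$ in $C_1$ and $wu'$ in $C_2$. The number of vertices so far is at most
\[1+\sum_{i<m}n_i^{12}|Q_i|+7|Q_0|\leq2n_0^{12}|Q_0|.\]
Choose $N_m$ as large as possible subject to $2n_0^{12}|Q_0|\leq n$. Since $|Q_0|/N_m\leq n_{m-1}^{30}\leq n^{0.3}$, we have $N_m\geq5$ and
\begin{equation}\label{eq:size}
|Q_0|\geq\frac n{4n_0^{12}}.
\end{equation}
Attach pendant vertices to the root, in both layers, to bring the total to $n$. This defines $\mlg$. Both layers are spanning trees, and the robber can traverse an edge of $Q_0$ in two rounds.

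\paragraph{Danger.} The \emph{shadow} of a cop is its position if that lies in $T$, and otherwise is the unique neighbour of its position in its layer. A shadow moves along at most one edge of $T$ per round. \emph{Time $t$} is the moment when $t$ rounds are complete. The \emph{danger} of $u\in Q_i$ at time $t$ is
\[\rho^i_t(u)=\frac{|Q_i|}{|Q_0|}\sum_x\exp\big(-n_i^{-10}\dist_T(x,T_u)\big),\]
where $x$ runs over the shadows of all cops. Put $\delta_i=2^{-i}/10$. Danger has the following properties.
\begin{enumerate}[label=(D\arabic*)]
\item\label{d:slow} The sequence $(\rho^i_t)_{t\geq0}$ is $n_i^{-10}$-slow.
\item\label{d:avg} For $i\geq1$ and $u\in Q_i$, the average of $\rho^{i-1}_t(z,u)$ over $z\in\Omega_i$ is at most $(1+\delta_i)\rho^i_t(u)$.
\item\label{d:ends} A vertex of $Q_0$ with danger less than $1$ carries no shadow. The danger of the root is the number of cops divided by $|Q_0|$.
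\end{enumerate}
Only \ref{d:avg} needs an argument. Let $x$ be a shadow and $d=\dist_T(x,T_u)$. The distance from $x$ to $T_{(z,u)}$ is at least $d$ for every $z$, and at least $d+n_{i-1}^{12}$ for all but one $z$. Hence the sum over $z$ of $\exp(-n_{i-1}^{-10}\dist_T(x,T_{(z,u)}))$ is at most $\exp(-n_i^{-10}d)\,(1+|\Omega_i|\exp(-n_{i-1}^2))$. As $n_0$ is large, $|\Omega_i|\exp(-n_{i-1}^2)\leq\delta_i$.

\subsection{The Low Levels}

The low levels allow the robber to follow a short path in $Q_k$ whenever its total danger is below a constant. For $0\leq i\leq k$, define
\[\eta_0=\tfrac14,\qquad\eta_i=\tfrac18\alpha\delta_i\eta_{i-1},\qquad c_i=\tfrac18\mathrm e^{5\delta_i}.\]
Then $\frac18\leq c_i\leq\frac14$ and $c_{i-1}=\mathrm e^{5\delta_i}c_i$. For $i\geq1$ we have $1/\eta_i=2^{O(i^2)}\leq n_{i-1}$.

At a given time, an \emph{$i$-dash} is a path in $Q_i$ whose ends have danger at most $\eta_i$, and which either
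\begin{itemize}
\item has at most one edge, or
\item uses only thick edges, and has at most $2/\eta_i$ interior vertices, of total danger at most $c_i$.
\end{itemize}
The robber is \emph{$0$-settled at $u\in Q_0$} if he is on $u$. For $i\geq1$, he is \emph{$i$-settled at $u\in Q_i$} if there is a $\delta_i$-core $K$ of $H_i$ such that $(z,u)$ has danger at most $\eta_{i-1}/2$ for all $z\in K$, and he is $(i-1)$-settled at $(z,u)$ for some $z\in K$.

Suppose that $u\in Q_i$ has danger at most $\eta_i$. By \ref{d:avg} and Markov's inequality, at most $\alpha\delta_iN_i$ vertices $(z,u)$ have danger above $\eta_{i-1}/4$. So by Lemma~\ref{lem:core},
\begin{equation}\label{eq:goodcore}
\text{there is a $\delta_i$-core $K'$ such that $(z,u)$ has danger at most $\eta_{i-1}/4$ for all $z\in K'$.}
\end{equation}
Applying this repeatedly, the robber can start the game $k$-settled at any vertex of $Q_k$ with danger at most $\eta_k$.

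\begin{lemma}\label{lem:dash}
Let $0\leq i\leq k$. Suppose that at time $t$ the robber is $i$-settled at $a$, and there is an $i$-dash from $a$ to $b$. Then he can become $i$-settled at $b$, without being caught, after at least one and at most $n_i$ rounds.
\end{lemma}
\begin{proof}
We use induction on $i$. A $0$-dash has at most nine edges, and all its vertices have danger at most $1/4$. The robber walks along it, or waits for one round if it has no edges. This takes at most $18$ rounds, during which these dangers stay below $1$. By \ref{d:ends}, no cop is on the dash or on the vertices subdividing it in that time.

Let $i\geq1$. Let $K$ and $z\in K$ witness that the robber is $i$-settled at $a$, and let $K'$ be given by \eqref{eq:goodcore} for $b$. Note that $|K\cap K'|\geq(1-2\delta_i)N_i$. We choose $z'\in K\cap K'$ as follows. If the dash has at most one edge, take $z'\in P_i$. Otherwise, use \ref{d:avg} to take $z'$ such that the vertices $(z',u)$, with $u$ interior to the dash, have total danger at most
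\[\frac{1+\delta_i}{1-2\delta_i}\,c_i\leq\mathrm e^{-\delta_i}c_{i-1}.\]
In both cases, prefixing $z'$ to every vertex of the dash gives a path in $Q_{i-1}$ from $(z',a)$ to $(z',b)$. Cut this path at each interior vertex of danger at most $\eta_{i-1}/2$. Each resulting path has at most $2/\eta_{i-1}$ interior vertices.

The robber first goes from $(z,a)$ to $(z',a)$ along a shortest path in $H_i[K]$, one edge at a time. He then follows the paths just constructed. This is a sequence of $O(\log N_i)+2/\eta_i+1=O(n_{i-1})$ paths in $Q_{i-1}$, whose ends have danger at most $\eta_{i-1}/2$ at time $t$. By \ref{d:slow}, dangers in $Q_{i-1}$ change by a factor of at most $\mathrm e^{\delta_i}$ in the next $n_{i-1}^3$ rounds. So all these paths are $(i-1)$-dashes throughout that period. By induction he completes them within it, and $n_{i-1}^3\leq n_i$. He is then $(i-1)$-settled at $(z',b)$, and $K'$ witnesses that he is $i$-settled at $b$.
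\end{proof}

\subsection{The High Levels}\label{sec:high}

We first turn a room of $H_i$, for a high level $i$, into a measure on $\Omega_i$. For each $z\in V(H_i)$, order the four paths of $\tilde H_i$ that leave $z$. For $a\in\{\ell,\dots,2\ell\}$, let $S(z,a)$ be the tree formed by their initial segments of lengths $a$, $a$, $3\ell-a$ and $3\ell-a$. It has $12\ell$ arcs. Order them cyclically by walking out and back along each segment in turn, and call this the \emph{tour} of $S(z,a)$.

Let $\phi_z$ be the law of a uniformly random arc of $S(z,a)$ together with a uniformly random bit, where $a$ is also uniform. If $e$ lies on the $j$th edge of a path leaving $z$, then
\[\phi_z(e)=\frac{p(j)}{24\ell},\qquad\text{where }p(j)=\mathbb P(a\geq j).\]
Since $p(j)+p(3\ell+1-j)=1$, the average of $\phi_z$ over all $z$ is the uniform measure on $\Omega_i$.

For a measure $\mu$ on $\Omega_i$, let $\hat\mu(e)$ be the average of $\mu$ over the elements with the same tail as $e$. The average of $\hat\phi_z$ over $z$ is again uniform. Given a room $\nu_i$ of $H_i$ for each high level $i$, put
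\begin{equation}\label{eq:mu}
\mu_i=\sum_z\nu_i(z)\phi_z,\qquad\mu=\mu_{k+1}\otimes\dots\otimes\mu_m,\qquad\hat\mu=\hat\mu_{k+1}\otimes\dots\otimes\hat\mu_m.
\end{equation}
The measure $\hat\mu$ is constant on each cloud, and gives it the same mass as $\mu$ does.

Given $\rho:Q_k\to[0,\infty)$, call a vertex $e$ \emph{quiet} if $\rho(e)\leq\eta_k/2$. A \emph{hop} is a path in $Q_k$ whose ends are quiet, and whose interior vertices are not quiet and have total $\rho$-value at most $1/16$.

\begin{lemma}\label{lem:giant}
There is an absolute constant $c_*>0$ such that the following holds for large $n$ and any choice of rooms. If $\ip{\hat\mu}{\rho}\leq c_*/\ell$, then there is a set $\mathcal C$ of quiet vertices with $\hat\mu(\mathcal C)\geq2/3$, any two of which are joined by a sequence of at most $n_k$ hops.
\end{lemma}

We bound the cost of separating the measure $\hat\mu$ by means of a stationary random path of length $12\ell$, much as in the Maurey--Pisier proof of the Gaussian Poincar\'e inequality~\cite{Pis}.

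\begin{proof}
Run the following process independently for each high level $i$. Sample $z$ from $\nu_i$, a uniform $a$, a uniform starting arc of $S(z,a)$, and a uniform $U\in\{0,\dots,12\ell-1\}$. According to a fair coin, put either $b_t=\mathbf 1[t<U]$ for all $0\leq t<12\ell$, or $b_t=\mathbf 1[t\geq U]$ for all such $t$. At step $t$, record the current arc with the bit $b_t$, and then advance to the next arc of the tour if $b_t=1$.

Let $e_t\in Q_k$ be the tuple of records at step $t$. For $0\leq t\leq12\ell$, let $X_t$ be the tuple of tails of the current arcs. Then $X_t=\tail(e_t)$ and $X_{t+1}=\tail(\bar e_t)$, and both $e_t$ and $\bar e_t$ have law $\mu$. At each level the total advance is uniform modulo $12\ell$. So, given all the pairs $(z,a)$, the variables $X_0$ and $X_{12\ell}$ are independent and identically distributed.

\begin{claim}\label{clm:mix}
There is an absolute $\lambda>0$ such that $\E(g(X_0)-g(X_{12\ell}))^2\geq\lambda\Var g(X_0)$ for every function $g$.
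\end{claim}
\begin{poc}
First consider a single level, with room $\nu$ and root $y$. Let $v(z,a)$ be the variance of $g$ at the tail of a uniform arc of $S(z,a)$, and let $v(z)$ be its average over $a$. The left-hand side equals $2\ip{\nu}{v}$.

Let $\bar g(z)$ be the mean of $g$ over the tails of the arcs on the first $\ell$ edges of the four paths leaving $z$. These make up two thirds of the arcs of every $S(z,a)$. So $\bar g(z)$ differs from the mean over all arcs of $S(z,a)$ by at most $(\frac32v(z,a))^{1/2}$. Hence
\begin{equation}\label{eq:localvar}
\sum_e\phi_z(e)\big(g(\tail(e))-\bar g(z)\big)^2\leq\tfrac52v(z).
\end{equation}
For $z\sim z'$ we have $\sum_e\min\{\phi_z(e),\phi_{z'}(e)\}\geq1/24$, so \eqref{eq:localvar} gives $(\bar g(z)-\bar g(z'))^2\leq120(v(z)+v(z'))$. By \ref{r:smooth} and \ref{r:hardy}, it follows that $\ip{\nu}{(\bar g-\bar g(y))^2}=O(\ip{\nu}{v})$. Together with \eqref{eq:localvar}, this gives $\Var g(X_0)=O(\ip{\nu}{v})$, as required.

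The extension to all levels is the usual tensorisation of maximal correlation~\cite{Wit}. The operator $g\mapsto\E[g(X_{12\ell})\mid X_0]$ is the tensor product of the one-level operators. By conditional independence, each of these is self-adjoint and positive semidefinite. Each fixes the constants and has all its other eigenvalues at most $1-\lambda/2$. The same is therefore true of the product.
\end{poc}

The next claim is where we use that there are at most $\ell^2$ levels.

\begin{claim}\label{clm:typical}
There is an absolute $\Lambda$ such that, with probability at least $1-\lambda/400$, we have $\mu(e_t)\leq\Lambda\hat\mu(e_t)$ and $\mu(\bar e_t)\leq\Lambda\hat\mu(\bar e_t)$ for all $t$.
\end{claim}
\begin{poc}
Let $\xi_i=\mu_i/\hat\mu_i-1$, so that $\mu/\hat\mu\leq\exp(\sum_i\xi_i)$. On the $j$th edge of the path from $z$ to $z'$, the measure $\mu_i$ takes the value
\[w_j=\frac{p(j)\nu_i(z)+(1-p(j))\nu_i(z')}{24\ell}.\]
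This is constant for $j\leq\ell$ and for $j>2\ell$, and is an arithmetic progression for $\ell\leq j\leq2\ell+1$. On the $j$th arc directed away from $z$, we have $\xi_i=0$ if $j=1$, and $\xi_i=(w_j-w_{j-1})/(w_j+w_{j-1})$ if $j\geq2$. So along the path $\xi_i$ is first zero, then monotone, then zero. By \ref{r:smooth}, $|\xi_i|\leq A/\ell$.

Each level goes round its tour at most once, and its bit changes at most once. Hence the values of $\xi_i$ along $(e_t)$, and along $(\bar e_t)$, form sequences that satisfy the hypothesis of Lemma~\ref{lem:maximal} with $b=O(1/\ell)$. Since $\ip{\hat\mu_i}{\xi_i}=0$, each term has mean $\ip{\mu_i}{\xi_i}=\ip{\hat\mu_i}{\xi_i^2}=O(1/\ell^2)$. There are at most $\ell^2$ levels, so for both sequences $\E\max_t|\sum_i\xi_i|=O(1)$. Markov's inequality completes the proof.
\end{poc}

Call $z\in V(H_i)$ \emph{near} if it is within distance $m$ of the root of $\nu_i$. By \eqref{eq:near}, with probability at least $1-4A/m$ the sampled vertex $z$ is near at every level. Let $\Gamma$ be the subgraph of $Q_k$ induced by those $e$ for which, at every level, the tail lies on a path leaving a near vertex. Then $\Gamma$ is a union of clouds, $\hat\mu(\Gamma)=1-o(1)$, and
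\[|V(\Gamma)|\leq\big(O(\ell)\,5^m\big)^m\leq2^{m^3}\leq n_k.\]

Put $\eps=c_*/\ell$. Since $1/\eta_k=2^{O(k^2)}=o(\ell)$, the quiet vertices of $\Gamma$ have measure $1-o(1)$. Divide them into classes, two being equivalent if a sequence of hops in $\Gamma$ joins them. It suffices to show that some class has measure at least $2/3$. Suppose not. Then the quiet vertices of $\Gamma$ split into two unions of classes, $S$ and $S'$, each of measure at least $1/10$.

For $e\in V(\Gamma)$, let $d(e)\in[0,\infty]$ be the minimum, over paths in $\Gamma$ from $S$ to $e$, of the total $\rho$-value of the non-quiet vertices of the path. Put $f(e)=\min\{1,16d(e)\}$, and put $f=0$ outside $\Gamma$. Then $f=0$ on $S$. Also $f=1$ on $S'$, because no hop in $\Gamma$ joins $S$ to $S'$. For adjacent vertices $e,e'$ of $\Gamma$,
\begin{equation}\label{eq:lip}
|f(e)-f(e')|\leq16(\rho(e)+\rho(e')).
\end{equation}

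Let $g(x)$ be a median of $f$ on the cloud with tail $x$. Applying expansion to the level sets of $f$ in this cloud gives
\[\sum_e|f(e)-g(x)|\leq\frac1h\sum_{ee'}|f(e)-f(e')|,\]
where the sums are over the vertices and the edges of the cloud. Let $\Delta(e)=|f(e)-g(\tail(e))|+16\rho(e)$. By \eqref{eq:lip}, and since $\hat\mu$ is constant on clouds, $\ip{\hat\mu}{\Delta}=O(\eps)$. Under $\hat\mu$ the variance of $f$ is at least $1/20$. As $f$ and $g$ take values in $[0,1]$, it follows that $\Var g(X_0)\geq1/100$ for large $n$.

Let $\mathcal E$ be the event that all the sampled vertices $z$ are near and the conclusion of Claim~\ref{clm:typical} holds. On $\mathcal E$, \eqref{eq:lip} gives $|g(X_t)-g(X_{t+1})|\leq\Delta(e_t)+\Delta(\bar e_t)$. Moreover, $\mathbb P(\mathcal E\text{ and }e_t=e)\leq\Lambda\hat\mu(e)$ for every $e$, and likewise for $\bar e_t$. By Claim~\ref{clm:mix},
\[\frac\lambda{100}\leq\E\big|g(X_0)-g(X_{12\ell})\big|\leq\mathbb P(\neg\mathcal E)+24\ell\Lambda\ip{\hat\mu}{\Delta}\leq\frac\lambda{400}+o(1)+O(c_*).\]
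This is a contradiction when $c_*$ is small enough.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

\begin{proof}
We show that the robber evades any team of at most $c_*|Q_0|/(2\ell)$ cops. By \eqref{eq:size} and the bound $m\leq\log^*n+1$, this proves the theorem.

For $i=m,m-1,\dots,k+1$ in turn, the robber constructs an $n_{i-1}^{-6}$-slow sequence of rooms $\nu_{i,t}$ of $H_i$. The room $\nu_{i,t}$ depends only on the play up to time $t$. Let $\omega^i_t$ be the product of the corresponding measures $\hat\mu_{j,t}$ over $j>i$, as in \eqref{eq:mu}. This is a probability measure on $Q_i$. He will ensure that, for all $t$ and all $k\leq i\leq m$,
\begin{equation}\label{eq:potential}
\ip{\omega^i_t}{\rho^i_t}\leq\eps_i:=\frac{c_*}{2\ell}\exp\Big(2\sum_{j=i+1}^m\delta_j\Big).
\end{equation}
For $i=m$ this holds by \ref{d:ends}. Suppose that it holds for some $i>k$. For $z\in V(H_i)$, put
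\[g_t(z)=\ip{\hat\phi_z\otimes\omega^i_t}{\rho^{i-1}_t}.\]
The measures $\hat\phi_z$ average to the uniform measure, so by \ref{d:avg} the average of $g_t$ is at most $(1+\delta_i)\eps_i$. By \ref{d:slow} and the bound $\sum_{j>i}n_{j-1}^{-6}\leq n_{i-1}^{-10}$, the sequence $(g_t)$ is $2n_{i-1}^{-10}$-slow. Apply Lemma~\ref{lem:track} with $\delta=\delta_i$. It yields rooms $\nu_{i,t}$ with
\[\ip{\omega^{i-1}_t}{\rho^{i-1}_t}=\ip{\nu_{i,t}}{g_t}\leq\eps_{i-1}.\]
These rooms are $O(n_{i-1}^{-8}/\delta_i)$-slow, and hence $n_{i-1}^{-6}$-slow. This completes the construction.

Since $\eps_k\leq c_*/\ell$, Lemma~\ref{lem:giant} applies at every time $t$, with $\hat\mu=\omega^k_t$ and $\rho=\rho^k_t$. Let $\mathcal C_t$ be the set it provides. A hop at time $t$ has at most $1/(8\eta_k)$ interior vertices, so by \ref{d:slow} it is a $k$-dash throughout the next $2n_k^2$ rounds. Also, $(\omega^k_t)$ is $2n_k^{-6}$-slow. So if $t\leq t'\leq t+n_k^2$, then $\omega^k_{t'}(\mathcal C_t)>1/2$, and $\mathcal C_t$ meets $\mathcal C_{t'}$.

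The robber starts $k$-settled at a vertex of $\mathcal C_0$. Suppose that at time $t'$ he is $k$-settled at a vertex of $\mathcal C_t$, where $t\leq t'\leq t+n_k^2$. He chooses a sequence of at most $n_k$ hops, valid at time $t$, that leads to a vertex of $\mathcal C_t\cap\mathcal C_{t'}$. If he is already on such a vertex, he uses one hop with no edges. By Lemma~\ref{lem:dash} he follows these hops safely, and finishes at a time $t''$ with $t'<t''\leq t'+n_k^2$. He is then $k$-settled at a vertex of $\mathcal C_{t'}$, so he can repeat this forever.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:conclusion}

We have shown that, for any fixed number $\tau\geq2$ of connected layers, the worst-case multi-layer cop number has order $n/\sqrt{\log^*n}$. The conjecture of Enright, Meeks, Pettersson and Sylvester is thus true, but only by a very small margin. Some questions remain.

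We have not determined the dependence on $\tau$. Our upper bound grows like $\sqrt\tau$, while our lower bound does not use more than two layers. In particular, how many connected layers are needed before $\Omega(n)$ cops can be necessary? Theorem~\ref{thm:upper} shows that the answer is $\Omega(\log^*n)$.

The layers in Theorem~\ref{thm:lower} are trees with vertices of very large degree. Is the worst case of the same order when every layer is a Hamiltonian path?

Finally, we made no attempt to optimise constants, and those in Theorems~\ref{thm:upper} and~\ref{thm:lower} are far apart. Does the worst case, divided by $n/\sqrt{\log^*n}$, converge for each fixed $\tau\geq2$?

\end{document}
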